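# Diversity and Exploration in Social Learning: A Short Proof via Discovery Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consumers who search one after another can reuse what their predecessors found, to the extent that their tastes agree. Immorlica, Mao and Tzamos showed that a society with diversity level $\sigma$ obtains, over $T$ rounds, an average utility of $\sqrt{1-\sigma^2}\sqrt{2\ln(1+\sigma^2\ln T)}$, up to an additive constant that depends only on the search cost. Their main theorems, which rank diversity levels at intermediate and at very long horizons, follow from this estimate. We give a short proof of the estimate, for every $\sigma\in(0,1)$ and every $T$, with explicit constants. The proof fixes a single item, the first whose quality exceeds a given level, and bounds the time that society takes to discover it.

## 1 Introduction

A reader who knows which novels her friends admired has little reason to try an unknown author. She does so only if she happens to dislike all the recommended books. The longer the list of recommendations, the rarer such a reader becomes, and so an excellent book may wait a long time to be found.

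Immorlica, Mao and Tzamos [IMT19] quantified this effect in a model of repeated *consumer search*. An agent's value for an item consists of a quality shared by everyone and a personal score. The standard deviation $\sigma$ of the personal score measures diversity. Their main theorems compare two societies. The more diverse one does better on an intermediate range of horizons, provided the two levels are far enough apart. The less diverse one does better at all sufficiently long horizons. Both theorems are quick consequences of one estimate for the average utility, which is uniform in the diversity level and the horizon. Nearly all the work lies in that estimate.

In this paper we reprove the estimate (Proposition 4.3), and with it both theorems (Theorems 4.1 and 4.2). The only result from search theory that we use is Weitzman's description of an agent's optimal strategy, which is already part of the model.

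**Techniques.** As in [IMT19], we compare an agent's utility with the best quality revealed so far. The original proof then follows the growing set of explored items and estimates the maximum quality over this random set. Its upper bound couples the society to an auxiliary search process and applies a maximal inequality for truncated Gaussians. Its lower bound tunes a number of items to the horizon, intersects two high-probability events, discards the first $\sqrt T$ rounds, and treats short horizons separately.

We instead fix the first item of quality above $h$ and ask in which round $R$ it is discovered. The number of items ahead of it is geometric and does not depend on anybody's behavior. Discovery requires an agent who turns down all the good items ahead of it, and is guaranteed by an agent who dislikes all the items ahead of it. Each observation gives one side of the estimate in a few lines, once time is measured by
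$$L(t)=1+\sigma^2\ln t .$$
In particular, the fraction of agents who arrive too early to benefit from the item is at most $L(R)/L(T)$. Thus a single expectation, $\mathbb E[L(R)]$, gives the lower bound at all horizons. The coupling, the maximal inequality, the tuned cutoffs and the separate treatment of short horizons all become unnecessary.

## 2 Related Work

The closest work is [IMT19], which contains the only earlier proof that we know of. We take three ingredients from it:

- the comparison between utility and the best revealed quality;
- the two events that govern exploration, namely that an agent has negative values for all the early items, and that she has subjective scores below $-1$ for all the good ones (with a union bound over agents);
- the short deduction of the two theorems from the estimate.

Our contribution is the discovery-time argument of Lemma B.2, which replaces the analysis connecting these ingredients. That paper also reports simulations for short horizons and studies a variant with rare, very valuable items. We do not revisit either.

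The single-agent problem was solved by Weitzman [Wei79]. To bound one agent's utility we charge the upside of each explored item against its search cost. This argument is taken from Kleinberg, Waggoner and Weyl [KWW16, Lemma 1], who build on Weber [Web92]. It is short, and we include it.

That a society can settle on inferior options goes back to the herding models of [Ban92, BHW92]. The benefit of heterogeneous tastes for exploration was observed in simulations by [ASGM17] and proved in a bandit model by [SR17]. More recently, [LIM+26] studied a market in which optimally searching consumers learn from earlier inspections. There the set of firms is finite and inspections have pass/fail outcomes, whereas here there are infinitely many Gaussian items and the question is how fast utility grows.

## 3 Model

We work in the revealed-quality model of [IMT19]. There are items $i=1,2,\dots$, and one agent arrives in each round $t=1,2,\dots$. Fix a *diversity level* $\sigma\in(0,1)$ and write $\tau=\sqrt{1-\sigma^2}$. Agent $t$ values item $i$ at
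$$v_{i,t}=q_i+s_{i,t},\qquad q_i\sim\mathcal N(0,\tau^2),\quad s_{i,t}\sim\mathcal N(0,\sigma^2).$$
All *qualities* $q_i$ and *subjective scores* $s_{i,t}$ are independent.

An agent *explores* an item by paying a fixed cost $c\in(0,1/\sqrt{2\pi})$. This shows her its value and makes its quality public. She finally chooses one of the items she explored, and receives its value minus her total cost. Call an item *fresh* if nobody has explored it yet. Given the history before her round, an agent's values are independent, with prior $\mathcal N(0,1)$ for a fresh item and $\mathcal N(q_i,\sigma^2)$ for any other.

**Definition 3.1 (Weitzman Index).** The *index* of an item is the number $x$ for which $\mathbb E[(v-x)^+]=c$, where $v$ is drawn from the item's prior and $y^+=\max(y,0)$. We write $x^*$ for the index of a fresh item.

The number $x^*$ depends only on $c$, and it is positive because $c<1/\sqrt{2\pi}$. Since $\mathbb E[(v-x)^+]\ge\mathbb E[v]-x$, an item of revealed quality $q_i$ has index at least $q_i-c$.

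Every agent follows Weitzman's rule, which maximizes her expected utility [Wei79]. She explores items from the highest index down, stops once the best value she has seen exceeds all remaining indices, and chooses the best item seen. A fresh item is always available. Hence, ignoring ties of probability zero:

> $(\ast)$ An agent does not stop before she has seen a value above $x^*$, and she explores no fresh item after seeing one.

In particular, the number of fresh items she explores has finite mean. Fresh items are interchangeable, so we may assume that they are explored in the order of their labels. We regard all $q_i$ and $s_{i,t}$ as drawn in advance.

**Definition 3.2 (Average Utility).** Let $u_t$ be the expected utility of agent $t$ given the history before round $t$. For an integer $T\ge1$, set $A(\sigma,T)=\frac1T\sum_{t=1}^T\mathbb E[u_t]$.

## 4 Comparing Diversity Levels

We now state the two main theorems of [IMT19].

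**At intermediate horizons,** the more diverse society is ahead. The original statement requires $\sigma'<\sigma e^{-O(1/(1-\sigma^2))}$, with an implicit constant depending on $c$. We can take that constant to be $\kappa=(2x^*+7)^2$.

**Theorem 4.1 (Intermediate $T$).** *If $\sigma,\sigma'\in(0,1)$ satisfy $\sigma'<\sigma e^{-\kappa/(1-\sigma^2)}$, then there is an interval $(T_1,T_2)$, containing a positive integer, such that $A(\sigma,T)>A(\sigma',T)$ at every horizon $T$ in it.*

**At very long horizons,** the less diverse society is ahead, however close the two levels are.

**Theorem 4.2 (Very large $T$).** *If $0<\sigma'<\sigma<1$, then there is a $T_3$ such that $A(\sigma',T)>A(\sigma,T)$ at every horizon $T>T_3$.*

### 4.1 The estimate behind both theorems

Both theorems rest on the following explicit form of the estimate of [IMT19].

**Proposition 4.3.** *For every $\sigma\in(0,1)$ and every integer $T\ge1$,*
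$$-6\;\le\;A(\sigma,T)-\sqrt{1-\sigma^2}\,\sqrt{2\ln(1+\sigma^2\ln T)}\;\le\;2x^*+5 .$$

The full proof is in Appendix B. Lemma B.1 shows that an agent's utility is within a constant of the best quality known on her arrival. Lemma B.2 bounds both tails of that quality for a uniformly random agent. Integrating the tails gives the proposition.

*Proof of Theorem 4.1.* The error in Proposition 4.3 is at most $C=2x^*+6$ in absolute value, and $\kappa=(C+1)^2$. Put
$$K=e^{2\kappa/(1-\sigma^2)},\qquad T_1=e^{(K-1)/\sigma^2},\qquad T_2=e^{1/\sigma'^2}.$$
The hypothesis says that $1/\sigma'^2>K/\sigma^2$. So $T_2>eT_1>T_1+1$, and the interval contains a positive integer. For $T_1<T<T_2$ we have $1+\sigma^2\ln T>K$ and $1+\sigma'^2\ln T<2$. Therefore
$$A(\sigma,T)>2\sqrt\kappa-C=C+2>C+\sqrt{2\ln2}>A(\sigma',T).\qquad\square$$

*Proof of Theorem 4.2.* By Proposition 4.3, $A(\sigma,T)/\sqrt{2\ln\ln T}\to\sqrt{1-\sigma^2}$ as $T\to\infty$. This limit is strictly decreasing in $\sigma$. $\square$

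## Appendix A. A Tool for Gaussian Tails

Let $g\sim\mathcal N(0,1)$, with density $\varphi$ and tail $Q(y)=\Pr[g>y]$. Let $\mu=\mathbb E|g|=\sqrt{2/\pi}<1$. We use two standard bounds.

**Fact A.1.**

(a) $Q(x+y)\le e^{-y^2/2}\,Q(x)$ *for all* $x,y\ge0$.

(b) $Q(y)\ge\frac12e^{-y^2/2-\mu y}$ *for all real* $y$.

*Proof.* We have $Q(x+y)=e^{-y^2/2}\int_x^\infty e^{-yz}\varphi(z)\,dz$, which gives (a). For $x=0$ the integral equals $\frac12\mathbb E[e^{-y|g|}]$, and Jensen's inequality gives (b). $\square$

## Appendix B. Proof of Proposition 4.3

Let $M_t$ be the largest prior mean faced by agent $t$. Equivalently, $M_t$ is the maximum of $0$ and the qualities revealed before round $t$.

**Lemma B.1.** $M_t-c\le u_t\le M_t+x^*$.

*Proof.* Condition on the history. Exploring and choosing an item of prior mean $M_t$ yields $M_t-c$, so the lower bound follows from optimality.

For the upper bound, let $w=M_t+x^*$. Every prior is Gaussian with mean at most $M_t$ and variance at most $1$, so $\mathbb E[(v_{i,t}-w)^+]\le\mathbb E[(g-x^*)^+]=c$. Let $X_i$ indicate that the agent explores item $i$. She decides this before seeing $v_{i,t}$, so $X_i$ and $v_{i,t}$ are independent. The value she chooses is at most $w+\sum_iX_i(v_{i,t}-w)^+$. Hence
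$$u_t\le w+\sum_i\mathbb E[X_i]\,\big(\mathbb E[(v_{i,t}-w)^+]-c\big)\le w.\qquad\square$$

Now let $M=M_U$, where $U$ is uniform on $\{1,\dots,T\}$ and independent of everything else. Averaging Lemma B.1 gives
$$\mathbb E[M]-c\le A(\sigma,T)\le\mathbb E[M]+x^*.\tag{1}$$

The next lemma is the main step. Recall that $L(t)=1+\sigma^2\ln t$. Put $a=x^*+1$, and let $q\sim\mathcal N(0,\tau^2)$ denote a generic quality.

**Lemma B.2.**

(i) *For $h\ge0$, we have* $\displaystyle\Pr[M\le h]\le\frac{2}{L(T)\,\Pr[q>h]}$.

(ii) *For $h\ge a$, we have* $\Pr[M>h]\le3L(T)\,\Pr[q>h\mid q>a]$.

*Proof.* Let $J=\min\{i:q_i>h\}$, and let $R$ be the first round in which item $J$ is explored. Items are revealed in the order of their labels, so $M_t\le h$ exactly when $t\le R$. Write $\mathbf q$ for the sequence of all qualities. It determines $J$ and is independent of the subjective scores.

**(i)** Suppose that $v_{i,t}<0$ for all $i<J$. By $(\ast)$, agent $t$ then explores an item with label at least $J$, so $R\le t$. Given $\mathbf q$, these events are independent across rounds, and each has probability $p=\prod_{i<J}Q(q_i/\sigma)$. Thus $\mathbb E[R\mid\mathbf q]\le1/p$. With $\ell_i=-\ln Q(q_i/\sigma)\ge0$, Jensen's inequality gives
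$$\mathbb E[\ln R]\le\mathbb E\Big[\ln\frac1p\Big]\le\mathbb E\Big[\sum_{i\le J}\ell_i\Big]=\sum_{i\ge1}\Pr[J\ge i]\,\mathbb E[\ell_i]=\frac{\mathbb E[\ell_1]}{\Pr[q>h]}.$$
The two equalities are Wald's identity: the event $\{J\ge i\}$ is independent of $q_i$, and $J$ is geometric.

By Fact A.1(b) and $\mathbb E[q_1]=0$, we have $\sigma^2\,\mathbb E[\ell_1]\le\sigma^2\ln2+\tau^2/2\le1$. Therefore $\mathbb E[L(R)]\le2/\Pr[q>h]$. On $[1,\infty)$ the function $L(t)$ increases and $L(t)/t$ decreases, so
$$\Pr[M\le h]=\mathbb E\Big[\min\Big(1,\frac RT\Big)\Big]\le\frac{\mathbb E[L(R)]}{L(T)}\le\frac2{L(T)\Pr[q>h]}.$$

**(ii)** Call an item *good* if its quality exceeds $a$, and let $G$ count the good items $i<J$. The qualities of successive good items are independent, and each exceeds $h$ with probability $r=\Pr[q>h\mid q>a]$. So $\Pr[G=k]=(1-r)^kr\le r$ for all $k\ge0$.

Agent $R$ explores every good item $i<J$ before she explores $J$. Indeed, if $i$ is fresh when she arrives, it comes first by its label. Otherwise its index is at least $q_i-c>x^*$. She then goes on to the fresh item $J$, so $(\ast)$ gives $v_{i,R}\le x^*$, and hence $s_{i,R}<-1$, for all $G$ of these items.

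Given $\mathbf q$, any fixed agent has scores below $-1$ on all these items with probability $Q(1/\sigma)^G\le e^{-G/(2\sigma^2)}$, by Fact A.1(a). A union bound over the first $T$ agents now gives
$$
\begin{aligned}
\Pr[M>h]\le\Pr[R\le T]&\le r\sum_{k\ge0}\min\big(1,Te^{-k/(2\sigma^2)}\big)\\
&\le r\Big(1+\int_0^\infty\min\big(1,Te^{-x/(2\sigma^2)}\big)\,dx\Big)\\
&=r\,(1+2\sigma^2\ln T+2\sigma^2)\;\le\;3rL(T).\qquad\square
\end{aligned}
$$

It remains to insert the Gaussian tail and integrate.

*Proof of Proposition 4.3.* Let $\beta=\sqrt{2\ln L(T)}$, so that the main term of the proposition is $\tau\beta$. Let $z\ge0$. By Lemma B.2(ii) and Fact A.1(a),
$$\Pr[M>a+\tau(\beta+z)]\le3e^{\beta^2/2}e^{-(\beta+z)^2/2}\le3e^{-z^2/2}.$$
Next put $y=\beta-1-z$. If $y\ge0$, then $\beta^2\ge(y+1)^2+z^2$, so Lemma B.2(i) and Fact A.1(b) give
$$\Pr[M\le\tau(\beta-1-z)]\le4e^{(y^2+2y-\beta^2)/2}\le4e^{-(1+z^2)/2}\le3e^{-z^2/2}.$$
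If $y<0$, this probability is zero because $M\ge0$.

Since $\int_0^\infty3e^{-z^2/2}\,dz<4$, integrating the two bounds over $z$ yields
$$\tau\beta-5\tau\le\mathbb E[M]\le\tau\beta+a+4\tau .$$
Combining this with (1), and using $\tau<1$, $c<1$ and $a=x^*+1$, we obtain
$$\tau\beta-6\le A(\sigma,T)\le\tau\beta+2x^*+5.\qquad\square$$
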